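\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Step}[1]{\medskip Step #1.}
\newcommand{\Case}[1]{\medskip\textit{Case #1.}}

\title{A Short Proof of the Endo--Miyata Theorem\\ on Algebraic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{$2020$ Mathematics Subject Classification}. 14E08, 20C10, 11R33.}
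\footnotetext{\textit{Keywords and phrases}. Algebraic torus, invertible lattice,
locally free class group, hereditary order.}}

\begin{abstract}
\noindent
For a finite group $\pi$, let $T(\pi)$ be the monoid of stable birational
classes of tori split by a given Galois extension with group $\pi$. We give a
short proof of a theorem of Endo and Miyata whose proof was completed by Endo
and Kang. Theorem. $T(\pi)$ is a finite group if and only if $\pi$ belongs to
one of four explicit families, and it is then the class group of a maximal
order containing $\Z\pi$. The main step uses Schanuel's lemma to embed the
Grothendieck group of invertible $\pi$-lattices in $K_0$ of a hereditary order,
for the four families at once.
\end{abstract}

%------------------------------------S1
\section{Introduction}

Endo and Miyata \cite[Theorem 3.3]{EM2} determined the Galois groups for which
the stable birational classes of tori form a finite group, and identified this
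group with a class group. One implication of their theorem was only outlined.
Swan \cite{Sw2} wrote out the cyclic case (see also \cite{BK}), and Hoshi, Kang
and Yamasaki \cite{HKY} studied the dihedral groups of order $2p$. The
implication was proved in full by Endo and Kang \cite{EK}. This article gives a
shorter proof of the whole theorem.

Two definitions are needed for the statement. A $\pi$-lattice is a
$\Z\pi$-module which is free of finite rank over $\Z$.

\begin{defn}\label{dT}
Fix a finite Galois extension $K/k$ with group $\pi$. The $k$-torus split by $K$
with character lattice $M$ has function field $K(M)^\pi$, where $K(M)$ is the
quotient field of the group algebra $K[M]$. Call $\pi$-lattices $M$ and $M'$
equivalent if $K(M)^\pi$ and $K(M')^\pi$ become $k$-isomorphic after adjoining
finitely many indeterminates to each. The equivalence classes form a monoid
$T(\pi)$ under direct sum.
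\end{defn}

\begin{defn}\label{dC}
Let $\Gamma$ be a $\Z$-order in a semisimple $\Q$-algebra. Two $\Gamma$-lattices
are in the same genus if their localizations at every prime number are
isomorphic. The locally free class group $C(\Gamma)\subset K_0(\Gamma)$ consists
of the elements $[X]-[Y]$ with $X$, $Y$ projective and in the same genus. (After
adding a complement of $Y$, one may take $Y$ free and $X$ locally free.)

Let $\Omega_{\Z\pi}$ be any maximal order of $\Q\pi$ which contains $\Z\pi$.
There are homomorphisms
\[
\varphi_1\colon C(\Z\pi)\to C(\Omega_{\Z\pi}),\qquad
\varphi_2\colon C(\Z\pi)\to T(\pi).
\]
The first is extension of scalars. The second sends $[X]-[Y]$, with $Y$ free, to
the class of $X$. The kernel of $\varphi_2$ is written $C^q(\Z\pi)$.
\end{defn}

\begin{theorem}[{\cite[Theorem 3.3]{EM2}, \cite[Theorem 1.4]{EK}}]\label{main}
For a finite group $\pi$, the three conditions below are equivalent.
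\begin{enumerate}
\item[{\rm (1)}] Up to isomorphism, $\pi$ is one of the following groups, where
$m\ge 3$ is odd:
\begin{enumerate}
\item[{\rm (i)}] $C_n$ with $n\ge 1$;
\item[{\rm (ii)}] $D_m$;
\item[{\rm (iii)}] $C_{q^f}\times D_m$, where $q\nmid m$ is an odd prime,
$f\ge1$, and each prime divisor of $m$ generates $(\Z/q^f\Z)^\times$;
\item[{\rm (iv)}] $Q_{4m}$, where each prime divisor of $m$ is congruent to $3$
modulo $4$.
\end{enumerate}
\item[{\rm (2)}] The maps $\varphi_2$ and $\varphi_1$ induce isomorphisms
\[
T(\pi)\simeq C(\Z\pi)/C^q(\Z\pi)\simeq C(\Omega_{\Z\pi}).
\]
\item[{\rm (3)}] $T(\pi)$ is a finite group.
\end{enumerate}
\end{theorem}

The proof of $(1)\Rightarrow(2)$ in \cite{EK} has two halves. The equality of
the kernels of $\varphi_1$ and $\varphi_2$ is quoted from \cite{EM1} (see also
\cite{Ol}). The surjectivity of $\varphi_2$ rests on a devissage through a long
chain of exact sequences, with a twist by a sign character and a second
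devissage for $C_{q^f}\times D_m$. It is then completed family by family, using
Rosen's classification of lattices over twisted group rings, criteria for
maximal orders, and the Jacobinski--Roiter theorem.

None of these is used here. We construct an injection
$\psi\colon T(\pi)\to C(\Omega_{\Z\pi})$ with $\psi\varphi_2=\varphi_1$. Since
$\varphi_1$ is onto, both halves follow together. The injectivity comes from one
induction with Schanuel's lemma (Theorem \ref{embed}). Apart from basic algebra
and group cohomology, we quote only Lemma \ref{basic} and Theorems \ref{dict},
\ref{class} and \ref{HBZ}, all of which are classical.

Several ideas are borrowed. Projecting a lattice to its cyclotomic components
goes back to Lenstra \cite{Le} and to Endo and Miyata. For cyclic groups, Swan
\cite{Sw2} defines the map to the class group by Steinitz classes and derives
its surjectivity from that of $\varphi_1$; our $\psi$ extends his map, up to
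sign. The orders of Section 3, and the finite fields which explain the
hypotheses in (iii) and (iv), occur in \cite[Section 5]{EK}. The vanishing of
$\Hh^0$ is exploited in \cite[Lemma 2.2]{EM2} and \cite[Section 4]{EK}. For the
Grothendieck group of invertible lattices, see Dress \cite{Dr} and the recent
note of Kresch and Tschinkel \cite{KT}. The implication $(3)\Rightarrow(1)$,
which \cite{EK} takes from \cite{EM2}, is proved here for completeness, with no
claim of priority for the method.

Section 2 collects the background. Section 3 studies the image of $\Z\pi$ in the
faithful part of $\Q\pi$. Section 4 contains the embedding theorem, and Theorem
\ref{main} is deduced in Section 5.

\bigskip
Terminology and notations. The groups $C_n$, $D_m$ and $Q_{4m}$ are cyclic,
dihedral and generalized quaternion, of orders $n$, $2m$ and $4m$. Modules are
finitely generated left modules, and $M^{(s)}$ is the sum of $s$ copies of $M$.
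A lattice $M$ is viewed inside $\Q\otimes M$, so that $eM$ is defined for each
central idempotent $e\in\Q\pi$. For a subgroup $H$ we put
$\Sigma_H=\sum_{h\in H}h$. We write $\Hh^i$ for Tate cohomology and $\Phi_d$ for
the $d$-th cyclotomic polynomial.

%------------------------------------S2
\section{Preliminaries}

A permutation lattice is a direct sum of lattices $\Z[\pi/H]$, and an invertible
lattice is a direct summand of a permutation lattice. A lattice $M$ is flabby
(resp.\ coflabby) if $\Hh^{-1}(H,M)=0$ (resp.\ $H^1(H,M)=0$) for all subgroups
$H$. Duality interchanges flabby and coflabby lattices and preserves invertible
ones. Two lattices are similar if they become isomorphic after adding a
permutation lattice to each. The similarity classes of flabby lattices form a
monoid $F_\pi$.

\begin{lemma}[{\cite[Section 1]{CTS}, \cite[Section 8]{Sw1}}]\label{basic}
{\rm (1)} Invertible lattices are flabby and coflabby.

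{\rm (2)} Each $\pi$-lattice $M$ fits into exact sequences
$0\to M\to P\to E\to 0$ and $0\to C\to P'\to M\to 0$, with $P$, $P'$
permutation, $E$ flabby and $C$ coflabby. They are called flabby and coflabby
resolutions.

{\rm (3)} An exact sequence of lattices $0\to M'\to M\to M''\to0$ splits when
$M'$ is invertible and $M''$ is flabby.
\end{lemma}

\begin{theorem}[{see \cite[Section 2]{CTS}, \cite[Section 4]{Vo}}]\label{dict}
Sending $M$ to the last term $E$ of a flabby resolution gives an isomorphism of
monoids $T(\pi)\simeq F_\pi$.
\end{theorem}

Let $\Inv(\pi)$ be the Grothendieck group of invertible lattices with respect to
direct sums. Let $\Per(\pi)$ be the subgroup generated by the permutation
lattices.

\begin{lemma}\label{group}
$T(\pi)$ is a group if and only if all coflabby $\pi$-lattices are invertible.
In that case, sending an invertible lattice to its class in $T(\pi)$ gives an
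isomorphism $\Inv(\pi)/\Per(\pi)\simeq T(\pi)$.
\end{lemma}

\begin{proof}
A flabby lattice has an inverse in $F_\pi$ exactly when it is invertible. This
and duality give the first assertion. If $M\oplus M'$ is permutation, then
$0\to M\to M\oplus M'\to M'\to0$ is a flabby resolution. So
$\Inv(\pi)\to T(\pi)\simeq F_\pi$ is the negative of the map taking similarity
classes, which is onto and has kernel $\Per(\pi)$.
\end{proof}

\begin{theorem}[{\cite[(39.13), (49.25)]{CR}}]\label{class}
The group $C(\Z\pi)$ is finite and $\varphi_1$ is surjective.
\end{theorem}

An order is hereditary if all its lattices are projective. The next lemma is due
to Jacobinski \cite[Theorem 40.16]{Re}; we include a proof.

\begin{lemma}\label{jac}
Let $\Lambda\subset\Omega$ be orders in $\Q\pi$, with $\Lambda$ hereditary. Then
$C(\Lambda)\to C(\Omega)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $d=[\Omega:\Lambda]>1$. Let $X$, $Y$ be $\Lambda$-lattices in
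the same genus. By the Chinese remainder theorem, some homomorphism $X\to Y$ is
an isomorphism at all primes dividing $d$; regard it as an inclusion. The
sequence
\[
0\to X\to Y\oplus\Omega X\to\Omega Y\to0
\]
is exact, because at each prime either $X=Y$ or $\Lambda=\Omega$. It splits over
$\Lambda$, so $[X]-[Y]=[\Omega X]-[\Omega Y]$ in $K_0(\Lambda)$. Thus
restriction of scalars is a left inverse of the map in question.
\end{proof}

\begin{theorem}[{\cite[page 175, Theorem 11]{Za}}]\label{HBZ}
A finite group with cyclic Sylow subgroups is a semidirect product
$\langle\sigma\rangle\rtimes\langle\tau\rangle$, where $\sigma$, $\tau$ have
orders $m$, $n$, and $\tau\sigma\tau^{-1}=\sigma^r$ with $\gcd\{(r-1)n,m\}=1$.
\end{theorem}

\begin{defn}\label{adm}
We call $\pi$ admissible if it is cyclic, or if
\[
\pi=\langle\sigma,\tau:\sigma^m=\tau^n=1,\ \tau\sigma\tau^{-1}=\sigma^{-1}\rangle,
\]
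where $m\ge3$, $n$ is even, $\gcd\{m,n\}=1$, and each prime divisor of $m$
generates $(\Z/n\Z)^\times$.
\end{defn}

In the second case $(\Z/n\Z)^\times$ is cyclic, so $n$ is $2$, $2q^f$ ($q$ an
odd prime) or $4$. These values give the families (ii), (iii) and (iv). Hence
the admissible groups are exactly those in Theorem \ref{main} (1). Their Sylow
subgroups are cyclic. Their quotients are admissible, since a non-cyclic
quotient has the same presentation with divisors $m'\ge3$ of $m$ and $n'$ of
$n$, where $n'$ is even.

%------------------------------------S3
\section{Crossed-product orders}

In this section and the next, $\pi$ is admissible.

\begin{defn}
For a normal subgroup $N$, let $e_N\in\Q\pi$ be the central idempotent which acts
as $1$ on the simple $\Q\pi$-modules with kernel exactly $N$, and as $0$ on the
others. Thus $\sum_N e_N=1$. Put
\[
\Lambda_N=e_N\Z\pi,\qquad \Lambda=\prod_N\Lambda_N .
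\]
Let $B_N\subset K_0(\Lambda_N)$ be generated by the lattices $e_N\Z[\pi/H]$ with
$H\supset N$; they are projective by Lemma \ref{her} below.
\end{defn}

A maximal order contains all central idempotents, so
$\Z\pi\subset\Lambda\subset\Omega_{\Z\pi}$. The vectors fixed by a normal
subgroup $U$ form a submodule of any module. Therefore
\begin{equation}\label{norm}
\Sigma_Ue_N=|U|\,e_N\ \text{ if } U\subset N,\qquad
\Sigma_Ue_N=0\ \text{ if } U\not\subset N .
\end{equation}

The pair $\Lambda_N$, $B_N$ for $\pi$ is the pair $\Lambda_1$, $B_1$ for the
admissible group $\pi/N$. So it is enough to describe $\Gamma=\Lambda_1$.

Let $\pi_0=\langle\rho\rangle$ be $\pi$ itself if $\pi$ is cyclic, and
$\langle\sigma\tau^2\rangle$ otherwise. All subgroups of $\pi_0$ are normal in
$\pi$. Since $\pi_0$ is its own centralizer, it meets every non-trivial normal
subgroup non-trivially. Hence a simple $\Q\pi$-module is faithful exactly when no
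non-trivial subgroup of $\pi_0$ fixes a non-zero vector, that is, when
$\Phi_{|\pi_0|}(\rho)$ annihilates it. Let $S$ be the ring of integers of the
$|\pi_0|$-th cyclotomic field. We obtain $\Gamma=S$ if $\pi$ is cyclic, and
otherwise
\[
\Gamma=S\oplus S\tau,\qquad S=\Z[\zeta,\eta],\qquad \tau^2=\eta,\qquad
\tau a=\bar a\tau\quad(a\in S).
\]
Here $\zeta$ and $\eta$, the images of $\sigma$ and $\tau^2$, are roots of unity
of orders $m$ and $n/2$. The bar is the automorphism with $\bar\zeta=\zeta^{-1}$
and $\bar\eta=\eta$.

\begin{lemma}\label{her}
Every $\Lambda_N$-lattice $L$ is projective, and $L^H=\Sigma_HL$ for every
subgroup $H$ of $\pi/N$. In particular, $\Lambda$ is hereditary.
\end{lemma}

\begin{proof}
We may take $N=1$. If $H\cap\pi_0\ne1$, then $L^H=0$ by \eqref{norm}. As $S$ is a
Dedekind domain, this settles the cyclic case.

In the other case we average, as usual, with an element of trace one. The element
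$w=-(\zeta+\zeta^2+\cdots+\zeta^{(m-1)/2})$, which also appears in
\cite[Section 5]{EK}, satisfies $w+\bar w=1$. A surjection $\Gamma^{(s)}\to L$
has an $S$-linear section $g$, and
\[
x\mapsto g(wx)+\tau g(w\tau^{-1}x)
\]
is then a $\Gamma$-linear section. Finally, if $H\ne1$ and $H\cap\pi_0=1$, then
$H=\{1,h\}$ with $h\in\pi_0\tau$, and $x=(1+h)wx$ for all $x\in L^H$.
\end{proof}

The next proposition is the only place where the hypothesis on the prime divisors
of $m$ is needed.

\begin{prop}\label{split}
$K_0(\Lambda_N)=C(\Lambda_N)\oplus B_N$.
\end{prop}

\begin{proof}
Again take $N=1$. The lattice $e_1\Z[\pi/H]\simeq\Gamma\Sigma_H$ is zero unless
$H\cap\pi_0=1$. For cyclic $\pi$, the assertion is therefore Steinitz's
decomposition $K_0(S)=C(S)\oplus\Z[S]$. Assume that $\pi$ is not cyclic. Ranks
will be taken over $S$.

Put $\delta=\zeta-\zeta^{-1}$. The ideal $\delta\Gamma$ is two-sided, and
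$\delta S=(\zeta-1)S$ because $m$ is odd. Thus $\delta$ is a unit if $m$ is not a
prime power. If $m$ is a power of $p$, then
\begin{equation}\label{res}
S/\delta S=\F_p[y]/\langle\Phi_{n/2}(y)\rangle,\qquad
\Gamma/\delta\Gamma=(S/\delta S)[\tau]/\langle\tau^2-y\rangle .
\end{equation}

\Step{1} We claim that $\Gamma$-lattices $X$, $Y$ of equal rank with
$X/\delta X\simeq Y/\delta Y$ are in the same genus.

Let $R\subset S$ be the Dedekind domain fixed by the bar, and $\fp$ a maximal
ideal of $R$. The algebra $S=R\oplus R\zeta$ has discriminant $\delta^2$. If
$\delta^2\notin\fp$, then $\Gamma/\fp\Gamma$ is a quaternion algebra over
$R/\fp$. It is simple, so its modules are determined by their dimensions. If
$\delta^2\in\fp$, then $\delta$ generates a nilpotent ideal of
$\Gamma/\fp\Gamma$, so its projective modules are determined by their reductions
modulo $\delta$. In both cases $X/\fp X\simeq Y/\fp Y$. Given a prime number
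$\ell$, the isomorphisms for all $\fp$ above $\ell$ lift to a single map
$X\to Y$, since $X$ is projective. By Nakayama's lemma and equality of ranks, this
map is an isomorphism at $\ell$.

\Step{2} The rank and the class of $X/\delta X$ depend only on the genus of $X$.
By Step 1 they embed $K_0(\Gamma)/C(\Gamma)$ in
$\Z\oplus K_0(\Gamma/\delta\Gamma)$. We check that $B_1$ maps bijectively onto
this quotient.

\Case{1} $n=4$. The elements outside $\pi_0$ have order $4$, so $B_1$ is generated
by $[\Gamma]$. The algebra $\Q\Gamma$ embeds in Hamilton's quaternions. It is
therefore a division algebra, and every $\Gamma$-lattice has even rank. The ring
$\Gamma/\delta\Gamma$ is zero or $\F_p[\tau]/\langle\tau^2+1\rangle$, and the
latter is a field as $p\equiv3\pmod4$. So $X/\delta X$ is determined by its
order, hence by the rank of $X$. Thus $[\Gamma]$ is a basis of
$K_0(\Gamma)/C(\Gamma)$.

\medskip
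In the remaining cases $n/2$ is odd. Put $t=\tau^{n/2}$, so that
$\Gamma=S\oplus St$. The subgroups of order $2$ are Sylow subgroups, conjugate to
$\langle t\rangle$. Hence $B_1$ is generated by $[\Gamma]$ and $[J]$, where
$J=\Gamma(1+t)=S(1+t)$ has rank one.

\Case{2} $n/2$ is odd and $m$ is not a prime power. Only the rank matters, so
$[J]$ is a basis of $K_0(\Gamma)/C(\Gamma)$. The elements $1+t$ and
$(1+t)\zeta=\zeta+\zeta^{-1}t$ form an $S$-basis of $\Gamma$, their determinant
being the unit $-\delta$. Hence $\Gamma=J\oplus J\zeta\simeq J^{(2)}$, and $[J]$
generates $B_1$.

\Case{3} $n/2$ is odd and $m$ is a power of $p$. Since $p$ generates
$(\Z/n\Z)^\times$, the ring $\F=S/\delta S$ in \eqref{res} is a field, and
$\Gamma/\delta\Gamma=\F[t]/\langle t^2-1\rangle=\F\times\F$. So $X/\delta X$ is
given by the dimensions $(a,b)$ of the eigenspaces of $t$ for $1$ and $-1$, and
$X$ has rank $a+b$. The lattices $J$ and $\Gamma$ give $(1,0)$ and $(1,1)$, which
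form a basis of $\Z^2$. Thus $[J]$, $[\Gamma]$ is a basis of
$K_0(\Gamma)/C(\Gamma)$.
\end{proof}

%------------------------------------S4
\section{An embedding theorem}

By Lemma \ref{her} there is a homomorphism
\[
\theta\colon\Inv(\pi)\to K_0(\Lambda)=\bigoplus_NK_0(\Lambda_N),\qquad
[M]\mapsto[\Lambda M]=([e_NM])_N .
\]
To prove it injective we remove the components $e_NM$ one at a time, beginning
with the smallest $N$. The following lemma ensures that a coflabby lattice stays
coflabby in this process.

\begin{lemma}\label{lift}
Let $N$ be a normal subgroup and $M$ a $\pi$-lattice such that $e_{N'}M=0$ for all
normal subgroups $N'\subsetneq N$ of $\pi$. Then $M^H\to(e_NM)^H$ is surjective
for every subgroup $H$ of $\pi$.
\end{lemma}

\begin{proof}
Let $N'$ be a normal subgroup such that neither of $N$, $N'$ contains the other.
Their images $U$, $U'$ in $\pi/(N\cap N')$ are non-trivial and generate a direct
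product $U\times U'$. The Sylow subgroups are cyclic, so $u|U|+u'|U'|=1$ for some
integers $u$, $u'$. Let $a_{N'}\in\Z\pi$ be a lift of
\[
u\,\Sigma_U+u'\,(|U'|-\Sigma_{U'}).
\]
By \eqref{norm}, $a_{N'}e_N=e_N$ and $a_{N'}e_{N'}=0$.

Let $a$ be the product of all these $a_{N'}$. For $x\in M$ we have $e_Nax=e_Nx$,
while $e_{N'}ax=0$ unless $N'\supset N$. Hence $ax\in M^N$, and
$e_NM=e_N(M^N)$.

Now let $y\in(e_NM)^H$. By Lemma \ref{her}, $y=\Sigma_{HN/N}\,e_Nx$ for some
$x\in M^N$. The element $\Sigma_{HN/N}\,x$ lies in $M^H$ and maps to $y$.
\end{proof}

The first assertion of the next theorem is a case of \cite[Theorem 1.5]{EM2}. We
reprove it because the same induction yields it.

\begin{theorem}\label{embed}
Let $\pi$ be admissible. Then every coflabby $\pi$-lattice is invertible, and
$\theta$ is injective.
\end{theorem}

\begin{proof}
Coflabby lattices are flabby, because Tate cohomology is detected on Sylow
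subgroups and has period $2$ for cyclic groups.

List the normal subgroups as $N_1,N_2,\ldots$ with $|N_1|\ge|N_2|\ge\cdots$. Let
$\mathcal C_i$ be the class of coflabby lattices $M$ with $e_{N_j}M=0$ for all
$j>i$. We show by induction on $i$ that all $M,M'\in\mathcal C_i$ are invertible,
and that $\theta[M]=\theta[M']$ implies $[M]=[M']$ in $\Inv(\pi)$. The class
$\mathcal C_0$ contains only the zero lattice. Let $i\ge1$, and write $N=N_i$ and
$e=e_N$. Note that $\Z[\pi/N]\in\mathcal C_i$ and $e\Z[\pi/N]=\Lambda_N$, and that
Lemma \ref{lift} applies to every lattice in $\mathcal C_i$.

\Step{1} For $M\in\mathcal C_i$, let $M_0$ be the kernel of $M\to eM$. By Lemma
\ref{lift}, $H^1(H,M_0)$ embeds in $H^1(H,M)=0$. So $M_0\in\mathcal C_{i-1}$, and
$M_0$ is invertible.

Suppose that $M,M'\in\mathcal C_i$ and $eM\simeq eM'$. The fibre product $W$ of
$M$ and $M'$ over this common quotient lies in exact sequences
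\[
0\to M'_0\to W\to M\to0,\qquad 0\to M_0\to W\to M'\to0 .
\]
Both split by Lemma \ref{basic} (3). As in Schanuel's lemma, we obtain
\begin{equation}\label{sch}
M\oplus M'_0\simeq M'\oplus M_0 .
\end{equation}

\Step{2} Let $M\in\mathcal C_i$. Since $eM$ is projective over $\Lambda_N$, we can
write $eP=L\oplus L'$ with $L\simeq eM$ and $P=\Z[\pi/N]^{(s)}$. Let $C$ be the
kernel of $P\to eP\to L$. Both maps are surjective on $H$-fixed points for all
$H$, so $C\in\mathcal C_i$. Moreover $eC=L'$, whence $e(M\oplus C)\simeq eP$. By
\eqref{sch}, $M$ is a direct summand of the invertible lattice
$P\oplus(M\oplus C)_0$.

\Step{3} Let $M,M'\in\mathcal C_i$ with $\theta[M]=\theta[M']$. Then $[eM]=[eM']$
in $K_0(\Lambda_N)$. After adding equally many copies of $\Z[\pi/N]$ to $M$ and
$M'$, we have $eM\simeq eM'$. By \eqref{sch},
\[
[M]-[M']=[M_0]-[M'_0].
\]
This element is killed by $\theta$, and $M_0,M'_0\in\mathcal C_{i-1}$. It is zero
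by the induction hypothesis.
\end{proof}

%------------------------------------S5
\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
We first check that $\theta(\Per(\pi))=\bigoplus_NB_N$. For any subgroup $H$, the
element $e_N\Sigma_{HN}$ is a positive multiple of $e_N\Sigma_H$. Hence
$e_N\Z[\pi/H]\simeq e_N\Z[\pi/HN]$, which gives the inclusion $\subset$. If
$H\supset N$, then $\theta[\Z[\pi/H]]$ is the generator $[e_N\Z[\pi/H]]$ of $B_N$
plus terms in the $B_{N'}$ with $N'\supsetneq N$. The other inclusion follows by
descending induction on $|N|$.

Proposition \ref{split} now reads
$K_0(\Lambda)=C(\Lambda)\oplus\theta(\Per(\pi))$. With Lemma \ref{group}, Theorem
\ref{embed} and Lemma \ref{jac}, it gives an injection $\psi$, namely
\[
T(\pi)\simeq\frac{\Inv(\pi)}{\Per(\pi)}\hookrightarrow
\frac{K_0(\Lambda)}{\theta(\Per(\pi))}\simeq C(\Lambda)\hookrightarrow
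C(\Omega_{\Z\pi}).
\]
For a projective $\Z\pi$-module $X$ we have
$\Lambda X\simeq\Lambda\otimes_{\Z\pi}X$. Therefore $\psi\varphi_2=\varphi_1$.
Since $\varphi_1$ is surjective, $\psi$ is an isomorphism. Hence $\varphi_2$ is
surjective and has the same kernel as $\varphi_1$, which is (2).
\end{proof}

The implication $(2)\Rightarrow(3)$ holds because $C(\Z\pi)$ is finite. For the
last implication we use a Herbrand quotient which records the action of $\tau$.

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
By Lemma \ref{group}, coflabby lattices are invertible and $\Per(\pi)$ has finite
index in $\Inv(\pi)$.

\Step{1} The Sylow subgroups are cyclic, by the following known argument (see
\cite[Theorem 1.5]{EM2}, \cite[Section 4]{BK}). Take a coflabby resolution
$0\to C\to P\to I\to0$ of the augmentation ideal. Then $H^1(\pi,I)=\Z/|\pi|\Z$
embeds in $H^2(\pi,C)$. As $C$ is invertible, the latter group is a summand of a
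sum of groups $H^2(H,\Z)=\operatorname{Hom}(H,\Q/\Z)$. It is therefore killed by
the exponent of $\pi$. So the exponent equals $|\pi|$, as required.

Write $\pi=A\rtimes\langle\tau\rangle$ with $A=\langle\sigma\rangle$ and $m$, $n$,
$r$ as in Theorem \ref{HBZ}. If $m=1$, then $\pi$ is cyclic. Otherwise fix a prime
$p\mid m$.

\Step{2} Choose an isomorphism between the groups of $n$-th roots of unity in
$\overline{\F}_p$ and in $\mathbb C$. For a finite $\langle\tau\rangle$-module
$X$, let $\beta(X)\in\mathbb C$ be its Brauer character at $\tau$: the sum of the
lifted eigenvalues of $\tau$ on the composition factors of the $p$-part of $X$.
This is additive in exact sequences.

The groups $\Hh^i(A,M)$ are modules over $\pi/A\simeq\langle\tau\rangle$. Define a
homomorphism $b\colon\Inv(\pi)\to\mathbb C$ by $b(M)=\beta(\Hh^0(A,M))$. Since
\[
\Hh^0(A,\Z[\pi/H])\simeq(\Z/|A\cap H|\Z)[\pi/AH],
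\]
$b$ takes integer values on $\Per(\pi)$. This subgroup has finite index, so all
values of $b$ are rational.

\Step{3} Let $\xi\in\overline{\F}_p$ be an $n$-th root of unity. Let $\pi$ act on
$V=\F_p(\xi)$ with $A$ acting trivially and $\tau$ acting as $\xi$. Choose an exact
sequence $0\to L\to\Z\pi\to V\to0$. As $\langle\tau\rangle$-modules,
\[
\Hh^0(A,L)\simeq\Hh^{-1}(A,V)=V,\qquad
\Hh^{-1}(A,L)\simeq H_1(A,V)=A\otimes V .
\]
A coflabby resolution $0\to C\to P\to L\to0$ thus yields an exact sequence
\[
0\to A\otimes V\to\Hh^0(A,C)\to\Hh^0(A,P)\to V\to0 .
\]
Let $\omega$ be the lift of $r\bmod p$. We have $\omega\ne1$, since $p\nmid r-1$.
As $\beta(A\otimes V)=\omega\beta(V)$, we find
\[
(1-\omega)\,\beta(V)=b(P)-b(C)\in\Q .
\]

Taking $\xi=1$ shows that $\omega$ is rational, so $\omega=-1$. Then $\beta(V)$ is
rational for every $\xi$. Let $E$ be the subfield of the $n$-th cyclotomic field
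fixed by $p\in(\Z/n\Z)^\times$. The eigenvalues of $\tau$ on $V$ are the distinct
elements $\xi^{p^j}$, so the trace to $E$ of the lift of $\xi$ is an integer
multiple of $\beta(V)$. These traces span $E$ over $\Q$. Hence $E=\Q$, that is,
$p$ generates $(\Z/n\Z)^\times$.

\Step{4} Since $\omega=-1$ is an $n$-th root of unity, $n$ is even, and so $m$ is
odd. For every prime $p\mid m$ we have shown that $-r\equiv1\pmod p$. The order of
$-r$ in $(\Z/m\Z)^\times$ therefore divides a power of $m$. It also divides $n$,
so $r\equiv-1\pmod m$. Thus $\pi$ is admissible.
\end{proof}

\begin{remark}
For admissible $\pi$, the proof of $(1)\Rightarrow(2)$ shows that $\theta$ is also
surjective. So $\Inv(\pi)\simeq K_0(\Lambda)$, and Theorem \ref{main} (2) is this
isomorphism taken modulo permutation lattices.
\end{remark}

%----------------------------------------References
\end{document}
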